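\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vertices}{vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal tree approximation in Nagata dimension zero]{Optimal approximation of spaces of Nagata dimension zero by weighted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
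\keywords{Nagata dimension, weighted tree, ultrametric space, Lipschitz extension, online bidding}
\subjclass[2020]{Primary 30L05; Secondary 54F45 and 54C20}

\begin{abstract}
Basso and Sidler proved that a metric space of Nagata dimension zero with constant $c$ has a dense subset that is $8c$-bilipschitz equivalent to a weighted tree. Their bound was known to be optimal for $c=1$, and they suspected the same for $c>1$. We prove that it is optimal for every $c\geq 1$, even among compact subsets of Hilbert space. We also characterize when the whole space can be used, and we determine the optimal constant for each bound on the aspect ratio. As applications, we find the sharp constants for Lipschitz extension from such spaces: $8c\lambda$ for complete $\lambda$-quasiconvex targets and $2ec$ for Banach targets. Finally, we determine up to a constant factor the height at which the leaves of a binary tree force a given distortion $K<8$.
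\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of main result}
This article determines the distortion that is needed to replace a space of Nagata dimension zero by a tree on the same points. A \emph{weighted tree} is the vertex set of a graph-theoretic tree with positive edge weights, endowed with the shortest-path metric. A metric space $X$ has \emph{Nagata dimension zero with constant $c$} if, for each $s>0$, it can be covered by sets of diameter at most $cs$ whose mutual distances are larger than $s$. The case $c=1$ is that of ultrametric spaces.

Basso and Sidler \cite[Theorem 1.1]{BS} showed that such a space has a dense subset that is $8c$-bilipschitz equivalent to a weighted tree. For $c=1$ the factor $8$ cannot be lowered, by a theorem of Chan, Xia, Konjevod and Richa \cite{CXKR}, which matches an upper bound of Gupta \cite{Gupta}. For large $c$, the lower bound given in \cite{BS} comes from cycles and is about $2c$. Basso and Sidler suspected that $8c$ is optimal for $c>1$ as well, but had no candidate for the extremal spaces; see \cite[Section 1.1 and Remark 4.7]{BS}. Our main result confirms their suspicion.

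We write $\sep X$ for the infimum of the nonzero distances in $X$, and call $X$ \emph{$\sigma$-discrete} if it is a countable union of sets $A$ with $\sep A>0$.

\begin{theorem}\label{thm:main}
Let $c\geq 1$.
\begin{enumerate}
\item Suppose that $X$ has Nagata dimension zero with constant $c$. If $X$ is $\sigma$-discrete, then $X$ is $8c$-bilipschitz equivalent to a weighted tree. Otherwise it is not bilipschitz equivalent to any weighted tree.
\item There is a countable compact subset $X$ of Hilbert space that has Nagata dimension zero with constant $c$, and such that no dense subset of $X$ is $K$-bilipschitz equivalent to a weighted tree for any $K<8c$.
\end{enumerate}
\end{theorem}

The main contribution is part (2). For each fixed $K<8c$, its proof gives an explicit finite example in a Euclidean space. Part (1) is obtained from the construction of \cite{BS} by a careful choice of representatives. It contains the theorem of Basso and Sidler, because a union of maximal $1/j$-separated sets, $j\geq1$, is dense and $\sigma$-discrete.

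\subsection{Applications}
A metric space is \emph{$\lambda$-quasiconvex} if any two points $y,y'$ are joined by a curve of length at most $\lambda d(y,y')$. Let $Y$ be complete and $\lambda$-quasiconvex, and let $Z$ be a closed subset of a complete metric space $X$. If $Z$ has Nagata dimension zero with constant $c$, then $1$-Lipschitz maps $Z\to Y$ have $8c\lambda$-Lipschitz extensions to $X$ \cite[Corollary 1.4]{BS}. This quantifies a theorem of Lang and Schlichenmaier \cite{LS}; see \cite{Basso} for explicit constants in higher dimensions. If $Z$ is proper and $0$-hyperbolic, then the constant $8\lambda$ suffices \cite[Corollary 1.9]{BS}, and the sharpness of this constant was left open there. Both bounds turn out to be sharp.

\begin{theorem}\label{thm:quasi}
Let $c,\lambda\geq1$ and $K<8c\lambda$. There are a finite subset $Z$ of a Euclidean space $X$, having Nagata dimension zero with constant $c$, a compact $\lambda$-quasiconvex space $Y$, and a $1$-Lipschitz map $Z\to Y$ without a $K$-Lipschitz extension to $X$. If $c=1$, then $X$ can be replaced by an $\R$-tree.
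\end{theorem}

For Banach targets the factor $8$ improves to $2e\approx5.44$, and no further.

\begin{theorem}\label{thm:banach}
Let $X$ be a metric space and suppose that $Z\subset X$ has Nagata dimension zero with constant $c\geq 1$. Then every $1$-Lipschitz map from $Z$ to a Banach space has a $2ec$-Lipschitz extension to $X$. For every $c\geq1$ the constant $2ec$ is optimal, even for finite $X$.
\end{theorem}

\subsection{Spaces of bounded aspect ratio}
Let $D(X)$ be the infimum of all $K$ such that $X$ is $K$-bilipschitz equivalent to a weighted tree. For finite $X$ the bound $8c$ can be lowered, and the exact answer is given by the \emph{online bidding problem} \cite{CKNY}. In this problem one submits increasing bids until an unknown threshold $s\in S$ is reached, and pays the sum of all bids submitted. Let $\beta(S)$ be the best ratio of payment to threshold that can be guaranteed; see Section~\ref{sec:bidding}.

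\begin{theorem}\label{thm:aspect}
Let $c,R\geq1$. The supremum of $D(X)$, over all spaces $X$ of Nagata dimension zero with constant $c$ that satisfy $\diam X\leq cR\sep X$, equals $2c\,\beta([1,R])$. Moreover,
\[
8c\cos^2\frac{\pi}{\log_2R-6}\;\leq\; 2c\,\beta([1,R])\;\leq\; 8c\cos^2\frac{\pi}{\log_2R+6},
\]
where the lower bound requires $R>2^8$.
\end{theorem}

Let $X_n$ be the set of leaves of the full binary tree of height $n$. The theorem of \cite{CXKR} states that $D(X_n)\to8$. For the least $n=n(K)$ with $D(X_n)\geq K$, Basso and Sidler proved $n(K)\leq\exp(8000/(8-K)^2)$ and raised the problem of finding sharp bounds \cite[Section 1.3]{BS}. We determine $n(K)$ up to a constant factor.

\begin{theorem}\label{thm:binary}
For $n>2^{11}$,
\[
8\cos^2\frac{\pi}{\log_2n-9}\;\leq\; D(X_n)\;\leq\; 8\cos^2\frac{\pi}{\log_2n+6}.
\]
Consequently, $\log_2 n(K)=\pi\sqrt{8/(8-K)}+O(1)$ as $K\uparrow8$.
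\end{theorem}

\subsection{Random trees}
For a tree $T$ with vertex set $X$, let $d_T\geq d$ be the shortest-path metric obtained by giving each edge $\{x,y\}$ the weight $d(x,y)$. Following Bartal \cite{Bartal}, one may choose $T$ at random and ask only for a bound on the expected distances. See \cite{AM} for recent work relating this notion to Nagata dimension. In dimension zero we obtain the optimal constant.

\begin{theorem}\label{thm:random}
If $X$ is finite and has Nagata dimension zero with constant $c\geq1$, then there is a random tree $T$ on $X$ with $\E\, d_T(x,y)\leq 2ec\,d(x,y)$ for all $x,y\in X$. For every $c\geq 1$ the constant $2ec$ is optimal, even for subsets of Euclidean spaces.
\end{theorem}

\subsection{Outline of the proof}
We root a given tree and follow the path from a point $x$ to the root. The successive record jumps on this path form a sequence of bids. Since no bidding strategy has ratio below $4$, there is a scale $s$ at which $x$ pays almost $4s$. If each jump at scale $t$ costs nearly $ct$, and two points at distance $s$ both pay before their paths meet, then their distance in the tree is nearly $8cs$ or more.

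The difficulty for $c>1$ is that the tree can also use short edges, and can thereby change scale cheaply. We therefore place a high-dimensional Hamming graph at each scale. The short edges near $x$ then help in only a bounded number of coordinate directions (Lemma~\ref{lem:key}), and a counting argument produces a pair of points that receives no help.

The dimension of our examples tends to infinity as $K\uparrow 8c$, so the following remains open.

\begin{question}
What is the optimal constant in Theorem~\ref{thm:main} for subsets of $\R^N$, with $N\geq2$ fixed?
\end{question}

\section{Preliminaries}

\subsection{Metric notions}
Two spaces are \emph{$K$-bilipschitz equivalent} if there are a bijection $f$ between them and $a>0$ with $a\,d(x,y)\leq d(f(x),f(y))\leq Ka\,d(x,y)$ for all $x,y$. The next lemma is a quantitative form of a standard fact; compare \cite{BDHM}.

\begin{lemma}\label{lem:ultra}
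A metric space $(X,d)$ has Nagata dimension zero with constant $c\geq1$ if and only if there is an ultrametric $u$ on $X$ with $u\leq d\leq cu$.
\end{lemma}

\begin{proof}
Given $u$, the closed $u$-balls of radius $s$ form the required cover. Conversely, let $u(x,y)$ be the infimum of all $s$ such that $x$ and $y$ are joined by a finite chain with steps at most $s$. Then $u\leq d$, and $u$ satisfies the ultrametric inequality. Such a chain lies in one member of the cover at scale $s$, so $d\leq cu$.
\end{proof}

Let $d\geq0$ be a symmetric function on $X\times X$ that vanishes exactly on the diagonal. If the kernel $r^2-d^2$ is positive semidefinite for some $r$, then it is the Gram kernel of vectors $v_x$ with $\|v_x-v_y\|^2=2d(x,y)^2$. In this case $d$ is a metric and $X$ embeds isometrically into a Hilbert space.

\subsection{Weighted trees}
Suppose that $X$ is $K$-bilipschitz equivalent to a weighted tree. After rescaling, we obtain a tree $T$ on $X$ and weights $\omega$ whose path metric satisfies $d\leq d_\omega\leq Kd$. Each edge $\{x,y\}$ has weight at least $d(x,y)$, so $d\leq d_T\leq Kd$. Thus it suffices to consider the metrics $d_T$, as in \cite[Proposition 2.1]{BS}. We prove our lower bound for a larger class of trees, in which points of $X$ may be repeated.

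\begin{definition}
A \emph{tree over $X$} consists of a tree $T$ with $X\subset\vertices T$ and a map $\varphi\colon\vertices T\to X$ that is the identity on $X$. An edge $\{v,w\}$ has length $d(\varphi(v),\varphi(w))$, and $d_T$ denotes the resulting path pseudometric. The \emph{stretch} of $T$ is the supremum of $d_T(x,y)/d(x,y)$ over distinct $x,y\in X$.
\end{definition}

We write $[v,w]$ for the path from $v$ to $w$. If $T$ has a root $o$, then the \emph{meeting vertex} of $v$ and $w$ is the first vertex of $[v,o]$ that lies on $[w,o]$. Suppose that each edge has been assigned a nonnegative integer, called its \emph{level}. An edge of $[v,o]$ is a \emph{record for $v$} if its level is positive and exceeds the levels of all earlier edges of $[v,o]$.

\subsection{Online bidding}\label{sec:bidding}
A \emph{bid set} is a nonempty set $B\subset(0,\infty)$ that is either finite or of the form $\{ar^i:i\in\Z\}$ with $r>1$. For $0<s\leq\sup B$, put
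\[
\cost_B(s)\coloneqq\sum_{b\in B,\ b<s}b\;+\;\min\{b\in B:b\geq s\}.
\]
For a nonempty compact set $S\subset(0,\infty)$, let
\[
\beta(S)\coloneqq\inf_B\,\sup_{s\in S}\frac{\cost_B(s)}{s},
\]
where $B$ ranges over the finite bid sets with $\max B\geq\max S$. As $\cost_B$ is nondecreasing,
\begin{equation}\label{eq:discretize}
\beta([1,R])\leq R^{1/n}\,\beta\bigl(\{R^{j/n}:0\leq j\leq n\}\bigr).
\end{equation}

We use the following facts from \cite[Theorems 1 and 2 and their proofs]{CKNY}; the first two are folklore.
\begin{enumerate}
\item[(B1)] If $B=\{2^i:i\in\Z\}$, then $\cost_B(s)\leq4s$ for all $s>0$.
\item[(B2)] If $B=\{e^{\xi+i}:i\in\Z\}$ with $\xi$ uniform in $[0,1)$, then $\E\cost_B(s)=es$ for all $s>0$.
\item[(B3)] For every $\gamma<e$ there is $n$ such that no random set $B\subset\{1,\dots,n\}$ containing $n$ satisfies $\E\cost_B(s)\leq\gamma s$ for all $s\in\{1,\dots,n\}$.
\end{enumerate}

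Bounded ranges are handled by a linear recurrence. This method is familiar from the closely related problem of searching on a line \cite{BDD}. We include proofs of the estimates that we need.

\begin{lemma}\label{lem:bidding}
Let $0<\theta<\pi/2$ and $\gamma=4\cos^2\theta$.
\begin{enumerate}
\item If $1\leq R\leq2^{\pi/\theta-6}$, then $\beta([1,R])\leq\gamma$.
\item Let $a>0$, $b_0=0$ and $b_1,\dots,b_m>0$. If $b_1+\dots+b_{i+1}\leq\gamma(b_i+a)$ for $0\leq i<m$, then $b_1+\dots+b_m\leq41a\,2^{\pi/\theta}$.
\item If $R\geq2^{\pi/\theta+6}$, then $\beta([1,R])\geq\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $w_j\coloneqq(2\cos\theta)^{j-1}\sin(j\theta)/\sin\theta$ satisfy $w_0=0$, $w_1=1$ and $w_{j+1}=\gamma(w_j-w_{j-1})$. If $j\geq1$ and $y\coloneqq\pi/\theta-j>0$, then $\sin(j\theta)\leq y\theta$, and so
\begin{equation}\label{eq:w}
0<w_j\leq\tfrac12\,2^{\pi/\theta}\cdot y2^{-y}\cdot\frac{\theta}{\sin\theta}\leq\tfrac12\,2^{\pi/\theta}.
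\end{equation}

(1) The hypothesis forces $\theta\leq\pi/6$. Put $m=\lfloor\pi/\theta\rfloor-1$. Since $w_{j+1}\geq0$ for $j\leq m$, the recurrence gives $w_1\leq\dots\leq w_m$. By concavity of $\log\cos$, we have $(\cos\theta)^{\pi/\theta}\geq(\cos\frac\pi3)^3=\frac18$. Hence
\[
w_m\geq(2\cos\theta)^{m-1}\geq2^{\pi/\theta-6}\geq R.
\]
Let $B=\{w_2,\dots,w_m\}$. If $2\leq j\leq m$ and $w_{j-1}\leq s\leq w_j$, then $\cost_B(s)\leq w_2+\dots+w_j=\gamma w_{j-1}\leq\gamma s$.

(2) Put $\sigma_i=b_1+\dots+b_i-\gamma a$, so that $\sigma_1\leq0$ and $\sigma_{i+1}\leq\gamma b_i$. We may assume that there is a first index $j\geq2$ with $\sigma_j>0$. Then $b_{j-1}\leq4a$, so $\sigma_j\leq16a$ and $b_1+\dots+b_j\leq20a$. We may thus assume $j<m$, and we get $\sigma_{j+1}\leq80a$.

Let $t_0=0$ and $t_i=\sigma_{j+i}>0$ for $1\leq i\leq m-j$. For $2\leq i\leq m-j$, the numbers $\eps_i\coloneqq\gamma(t_{i-1}-t_{i-2})-t_i$ are nonnegative, and by induction
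\[
t_i=t_1w_i-\sum_{l=2}^i\eps_l\,w_{i+1-l}.
\]
Therefore $0<t_i\leq t_1w_i$ whenever $1\leq i\leq\min\{m-j,\lceil\pi/\theta\rceil\}$. As $w_{\lceil\pi/\theta\rceil}\leq0$, it follows that $m-j<\pi/\theta$. Now \eqref{eq:w} gives $\sigma_m\leq40a\,2^{\pi/\theta}$, and the claim follows from $\gamma\leq4\leq2^{\pi/\theta}$.

(3) Otherwise some $B=\{b_1<\dots<b_m\}$ has $\cost_B(s)\leq\gamma s$ on $[1,R]$. After discarding useless bids, we have $b_1\geq1$ and $b_{m-1}<R\leq b_m$. Taking $s=1$, and letting $s\downarrow b_i$ for $1\leq i<m$, we see that (2) applies with $a=1$. Thus $R\leq41\cdot2^{\pi/\theta}$, a contradiction.
\end{proof}

\section{Constructing trees from bid sets}

The following proposition is the construction of \cite[Section 3]{BS}, with the dyadic scales replaced by a bid set and the representatives chosen by a well-ordering.

\begin{proposition}\label{prop:upper}
Let $X$ be $\sigma$-discrete, let $u$ be an ultrametric with $u\leq d\leq cu$, and let $B$ be a bid set with $u\leq\sup B$. Then there is a tree $T$ on $X$ such that, for all distinct $x,y\in X$,
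\[
d_T(x,y)\leq2c\,\cost_B(u(x,y)).
\]
\end{proposition}

\begin{proof}
Write $X$ as a disjoint union of sets $A_1,A_2,\dots$ with $\sep A_j>0$. Well-order $X$ so that $A_j$ precedes $A_{j+1}$ for all $j$, and let $o$ be the least point. For $b>0$, let $p_b(x)$ be the least point of the ball $\{y:u(x,y)\leq b\}$. The predecessors of $x$ lie in finitely many of the sets $A_j$, so they do not accumulate at $x$. Hence $p_b(x)=x$ for all small $b$.

For $x\neq o$ there is therefore a least $b\in B$ with $p_b(x)\neq x$. Join $x$ to this point $p_b(x)$; the edge has length at most $cb$. Every vertex other than $o$ has exactly one smaller neighbor. As the order is a well-ordering, the resulting graph $T$ is a tree.

Let $b<b'$ be consecutive in $B$, and let $z=p_b(x)$. Then $p_b(z)=z$ and $p_{b'}(z)=p_{b'}(x)$. So $p_b(x)$ and $p_{b'}(x)$ are equal or are joined by an edge of length at most $cb'$. If $B$ has a least element $b'$, then the same holds for $x$ and $p_{b'}(x)$. It follows that
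\[
d_T(x,p_b(x))\leq c\sum_{b'\in B,\ b'\leq b}b'\qquad\text{for all }b\in B.
\]
For the least $b\in B$ with $b\geq u(x,y)$ we have $p_b(x)=p_b(y)$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
For $\sigma$-discrete $X$, combine Lemma~\ref{lem:ultra}, Proposition~\ref{prop:upper} and (B1). Conversely, root a weighted tree. The vertices that are $i$ edges away from the root, and whose edge towards the root has weight at least $1/j$, form a $1/j$-separated set. So weighted trees are $\sigma$-discrete, and this property is a bilipschitz invariant.
\end{proof}

\section{An optimal lower bound for every Nagata constant}\label{sec:lower}

The goal of this section is the following counterpart of Proposition~\ref{prop:upper}.

\begin{proposition}\label{prop:lower}
Let $c\geq1$ and $0<c'<c$, and let $S\subset(0,\infty)$ be finite and nonempty. There is a finite metric space $X$ with the following properties.
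\begin{enumerate}
\item There is an ultrametric $u$ with values in $S\cup\{0\}$ and $u\leq d\leq cu$.
\item The kernel $(c\max S)^2-d^2$ is positive semidefinite. In particular, $X$ is isometric to a subset of a Euclidean space.
\item Every tree over $X$ has stretch at least $2c'\beta(S)$.
\end{enumerate}
\end{proposition}

We first construct $X$. Write $S=\{s_1<\dots<s_n\}$, and put $s_0=0$ and $\tau=1-c^{-2}$. Choose positive integers $M$, $L$ and $m$ such that
\begin{equation}\label{eq:parameters}
c\sqrt{1-\tau^M}\geq c',\qquad Ls_1\geq2c(s_1+\dots+s_n),\qquad m>2L^2M.
\end{equation}
Let $X$ be the set of all $n\times m$ matrices with entries in $\{1,\dots,2n\}$. Let $\rho_k(x,y)$ be the number of entries in the rows $k,\dots,n$ at which $x$ and $y$ differ. Thus $\rho_1\geq\dots\geq\rho_n$ are pseudometrics. With the convention $0^0=1$, define $d\geq0$ by
\[
d(x,y)^2\coloneqq c^2\sum_{j=1}^n(s_j^2-s_{j-1}^2)\bigl(1-\tau^{\rho_j(x,y)}\bigr).
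\]

For $x\neq y$, put $u(x,y)=s_k$, where $k$ is the last row in which $x$ and $y$ differ. This is an ultrametric. The factor $1-\tau^{\rho_j(x,y)}$ lies in $[c^{-2},1]$ for $j\leq k$ and vanishes for $j>k$, which proves (1). The kernel $\tau^{\rho_j}$ is a product of positive semidefinite kernels $\tau+(1-\tau)\one_{\{x_{li}=y_{li}\}}$, so it is positive semidefinite. This proves (2) and shows that $d$ is a metric. The definition also gives
\begin{align}
d(x,y)&=s_k&&\text{if $x$ and $y$ differ in exactly one entry, lying in row $k$},\label{eq:neighbor}\\
d(x,y)&\geq s_k&&\text{if }\rho_k(x,y)\geq1,\label{eq:short}\\
d(x,y)&\geq c's_k&&\text{if }\rho_k(x,y)\geq M.\label{eq:long}
\end{align}

The next lemma is the core of the argument. It makes no assumption on the stretch of $T$.

\begin{lemma}\label{lem:key}
Let $T$ be a tree over $X$. To each $x\in X$ one can assign a bid set $B(x)\subset S$ containing $s_n$, and sets $I_1(x),\dots,I_n(x)\subset\{1,\dots,m\}$ of size at most $L^2M$, such that the following holds. If $x$ and $y$ differ exactly in the entry $(k,i)$ and $i\notin I_k(x)\cup I_k(y)$, then
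\begin{equation}\label{eq:key}
d_T(x,y)\geq c'\bigl(\cost_{B(x)}(s_k)+\cost_{B(y)}(s_k)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix a root $o$. Define the level of an edge $\{v,w\}$ to be the largest $k$ with $\rho_k(\varphi(v),\varphi(w))\geq M$, or $0$ if there is no such $k$. Put
\[
B(x)\coloneqq\{s_n\}\cup\{s_j: j\text{ is the level of a record for }x\}.
\]
Suppose that $z\in[x,o]$ and that $[x,z]$ contains an edge of level at least $k$. The first such edge is a record. If its level is $j$, then $s_j$ is the least element of $B(x)$ that is at least $s_k$, and the smaller elements of $B(x)$ come from earlier records. Hence, by \eqref{eq:long},
\begin{equation}\label{eq:pay}
d_T(x,z)\geq c'\cost_{B(x)}(s_k).
\end{equation}

Let $I_k(x)$ be the set of columns $i$ for which there is a vertex $z\in[x,o]$ with
\[
d_T(x,z)<Ls_k,\qquad\rho_k(x,\varphi(z))\leq LM,\qquad\varphi(z)_{ki}\neq x_{ki}.
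\]
By \eqref{eq:short}, a path of length less than $Ls_k$ has fewer than $L$ edges along which one of the rows $k,\dots,n$ of $\varphi$ changes. So row $k$ of $\varphi(z)$ takes at most $L$ values as $z$ ranges over these vertices. Each value contributes at most $LM$ columns, and thus $\#I_k(x)\leq L^2M$.

Now let $x$, $y$, $k$ and $i$ be as in the statement. By \eqref{eq:parameters}, the right-hand side of \eqref{eq:key} is at most $Ls_k$. We may therefore assume that $d_T(x,y)<Ls_k$. Let $z$ be the meeting vertex of $x$ and $y$.

Suppose that $[x,z]$ has no edge of level at least $k$. Fewer than $L$ of its edges change the rows $k,\dots,n$, and each of them changes fewer than $M$ entries in these rows. So $\rho_k(x,\varphi(z))<LM$, and hence $\rho_k(y,\varphi(z))\leq LM$. But $\varphi(z)_{ki}$ differs from at least one of $x_{ki}$ and $y_{ki}$. This puts $i$ in $I_k(x)\cup I_k(y)$, a contradiction.

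By symmetry, both $[x,z]$ and $[y,z]$ contain an edge of level at least $k$. Since $d_T(x,y)=d_T(x,z)+d_T(y,z)$, inequality \eqref{eq:key} follows from \eqref{eq:pay}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
It remains to show (3). Let $T$ be a tree over $X$, and apply Lemma~\ref{lem:key}. By the definition of $\beta(S)$, for every $x\in X$ we can choose $k=k(x)$ with $\cost_{B(x)}(s_k)\geq\beta(S)s_k$. Put
\[
A_{ki}\coloneqq\{x\in X: k(x)=k,\ i\notin I_k(x)\}.
\]
Each $x$ lies in at least $m-L^2M>m/2$ of these $nm$ sets. So some $A_{ki}$ has more than $\#X/(2n)$ elements. Forgetting the entry $(k,i)$ maps $X$ to a set with $\#X/(2n)$ elements. Hence there are $x,y\in A_{ki}$ that differ exactly in this entry. By \eqref{eq:key} and \eqref{eq:neighbor},
\[
d_T(x,y)\geq2c'\beta(S)s_k=2c'\beta(S)\,d(x,y).\qedhere
\]
\end{proof}

We now deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
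By Lemma~\ref{lem:bidding}(3) and \eqref{eq:discretize}, there are finite sets $S_j$ with $\liminf_j\beta(S_j)\geq4$. Put $r_j=2^{-j}$ for $j\geq0$. Since $\beta$ is scale invariant, we may assume that $c\max S_j=r_j$ for $j\geq1$. Choose $c_j\uparrow c$, and let $Y_j$ be the space that Proposition~\ref{prop:lower} provides for $c'=c_j$ and $S=S_j$. Note that $\diam Y_j\leq r_j$.

Let $X$ be the disjoint union of the spaces $Y_j$, $j\geq1$, and a one-point space $Y_\infty$. Extend $d$ and $u$ by setting $d(x,y)=u(x,y)=r_i$ for $x\in Y_i$, $y\in Y_j$ and $i<j\leq\infty$. Then $u$ is an ultrametric and $u\leq d\leq cu$. With $U_j=\bigcup_{j\leq i\leq\infty}Y_i$, we have
\begin{multline*}
1-d(x,y)^2=\sum_{j\geq1}(r_{j-1}^2-r_j^2)\one_{U_j}(x)\one_{U_j}(y)\\
+\sum_{j\geq1}\one_{Y_j}(x)\one_{Y_j}(y)\bigl(r_j^2-d(x,y)^2\bigr).
\end{multline*}
This kernel is positive semidefinite, so $X$ embeds isometrically into Hilbert space. It is countable and compact, and by Lemma~\ref{lem:ultra} it has Nagata dimension zero with constant $c$.

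Let $Z\subset X$ be dense, and let $T$ be a tree on $Z$ with $d_T\leq Kd$. The points of $Y_j$, $j<\infty$, are isolated, so $Y_j\subset Z$. Collapsing $Z\setminus Y_j$ to a point of $Y_j$ defines a retraction $Z\to Y_j$. It is $1$-Lipschitz because $d(Y_j,X\setminus Y_j)\geq r_j\geq\diam Y_j$. This retraction makes $T$ a tree over $Y_j$ of stretch at most $K$. Thus $K\geq2c_j\beta(S_j)$ for all $j$, and so $K\geq8c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aspect}]
Normalize $\sep X=1$, and let $u$ be given by Lemma~\ref{lem:ultra}. For distinct points, replace $u$ by $\max\{1,\min\{u,R\}\}$. The result is again an ultrametric with $u\leq d\leq cu$, because $1\leq d\leq cR$. Its nonzero values lie in $[1,R]$, so Proposition~\ref{prop:upper} gives $D(X)\leq2c\,\beta([1,R])$.

Conversely, for a finite set $S\subset[1,R]$, the space of Proposition~\ref{prop:lower} satisfies $\sep X\geq1$ and $\diam X\leq cR$. By \eqref{eq:discretize}, the upper bound is optimal. The explicit estimates are parts (1) and (3) of Lemma~\ref{lem:bidding}.
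\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
The upper bound follows from Proposition~\ref{prop:upper} and (B2). Let $K<2ec$, and choose $0<c'<c$, $\gamma<e$ and $\eta>0$ with $K+\eta\leq2c'\gamma$. Take $n$ from (B3), and construct $X$ as above with $S=\{1,\dots,n\}$ and $m\geq2L^3M/\eta$.

Suppose that a random tree $T$ on $X$ satisfies $\E\,d_T\leq Kd$. Apply Lemma~\ref{lem:key} to each value of $T$. Choose $x\in X$ and a column $i$ uniformly, independently of each other and of $T$, and put $B=B(x)$. Fix $k$, and obtain $y$ from $x$ by replacing the entry $(k,i)$ with a uniformly chosen different value.

Given $T$, the pair $(y,i)$ has the same distribution as $(x,i)$. So $i\in I_k(x)\cup I_k(y)$ has probability at most $2L^2M/m\leq\eta/L$. As the right-hand side of \eqref{eq:key} never exceeds $Ls_k$, we obtain
\[
Ks_k\geq\E\,d_T(x,y)\geq2c'\,\E\cost_B(s_k)-\eta s_k.
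\]
Thus $\E\cost_B(s_k)\leq\gamma s_k$ for all $k$, contradicting (B3).
\end{proof}

\section{The leaves of the binary tree}

Up to scaling, $X_n$ is the set $\{0,1\}^n$ with $d(x,y)=\max\{k:x_k\neq y_k\}$ for $x\neq y$. The Hamming graphs of Section~\ref{sec:lower} are not available here, but for ultrametric spaces a bounded amount of branching suffices.

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
The upper bound holds for all $n\geq1$, by Theorem~\ref{thm:aspect} with $c=1$ and $R=n$. For the lower bound, put
\[
\theta=\frac{\pi}{\log_2n-9},\qquad K=8\cos^2\theta,\qquad p=\lfloor n/4\rfloor-1.
\]
Suppose that $T$ is a tree on $X_n$ with $d_T\leq Kd$, and fix a root $o$. Give an edge level $k$ if its length lies in $(4k,4k+4]$. Call a closed ball of radius $4k+4$ a \emph{$k$-cell}. For $1\leq k\leq p$, every $k$-cell is the disjoint union of sixteen $(k-1)$-cells.

Fix $1\leq k\leq p$. Let $h_k(x)$ be the number of edges of level at least $k$ on $[x,o]$. Let $a_k(x)$ be the length of $[x,o]$ up to and including the first such edge, with $a_k(x)=\infty$ if there is none. Call $x$ \emph{$k$-bad} if $a_k(x)>2K(k+1)$.

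We claim that at most $13$ of the $(k-1)$-cells in a given $k$-cell contain a $k$-bad point. A path in $T$ between two points of the $k$-cell has length less than $32(k+1)<13(4k+1)$. It therefore has at most $12$ edges of level at least $k$, and so $h_k$ takes at most $13$ values on the $k$-cell. If the claim fails, then the $k$-cell contains $k$-bad points $x,y$ in different $(k-1)$-cells with $h_k(x)=h_k(y)$. Let $z$ be their meeting vertex. The path $[x,y]$ leaves a $(k-1)$-cell, so it has an edge of level at least $k$. As $[x,z]$ and $[y,z]$ have equally many such edges, each of them has one. Hence
\[
d_T(x,y)\geq a_k(x)+a_k(y)>4K(k+1)\geq Kd(x,y),
\]
a contradiction.

Start with any $p$-cell, and for $k=p,\dots,1$ pass to a $(k-1)$-cell without $k$-bad points. This yields a point $x$ that is not $k$-bad for any $1\leq k\leq p$. Let $b_1<\dots<b_m$ be the levels of the records for $x$, up to the first one that is at least $p$. Such a record exists since $a_p(x)<\infty$. Put $b_0=0$. For $0\leq i<m$ and $k=b_i+1$, we have
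\[
4(b_1+\dots+b_{i+1})\leq a_k(x)\leq2K(b_i+2).
\]
Lemma~\ref{lem:bidding}(2) with $a=2$ gives $p\leq b_m\leq82\cdot2^{\pi/\theta}=82n/512$. This contradicts $p>n/4-2$.

Finally, write any $K\in[1,8)$ as $8\cos^2\theta$ with $0<\theta<\pi/2$. The two bounds show that $\log_2n(K)=\pi/\theta+O(1)$. Moreover, $\pi/\theta=\pi/\sin\theta+O(1)$ and $\sin^2\theta=(8-K)/8$.
\end{proof}

\section{Sharp Lipschitz extension constants}

An ultrametric space $(Z,u)$ embeds isometrically into an $\R$-tree $W$ in the following standard way. Equip $Z\times[0,\infty)$ with the pseudometric
\[
d_W\bigl((z,t),(z',t')\bigr)\coloneqq\max\{t,t',u(z,z')\}-\frac{t+t'}2,
\]
identify points at distance zero, take the completion, and send $z$ to $(z,0)$. Complete $\R$-trees are injective \cite[Theorem 8]{Dress}: a $1$-Lipschitz map from a subset of any metric space to $W$ has a $1$-Lipschitz extension to the whole space.

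\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
By Proposition~\ref{prop:lower}, Lemma~\ref{lem:bidding}(3) and \eqref{eq:discretize}, there is a finite Euclidean set $Z$ of Nagata dimension zero with constant $c$ such that every tree over $Z$ has stretch larger than $K/\lambda$. Let $X$ be the ambient Euclidean space. If $c=1$, then $d=u$, and we may take $X=W$ instead.

Let $\Gamma$ be the complete graph on $Z$, with the edge $\{z,z'\}$ realized as an interval of length $d(z,z')$. Its length metric $\varrho$ agrees with $d$ on $Z$. Put
\[
\psi(t)=\min\{\lambda t,\max\{t,\sep Z\}\},\qquad Y=(\Gamma,\psi\circ\varrho).
\]
Since $\psi$ is nondecreasing and $\psi(t)/t$ is nonincreasing, $Y$ is a metric space, and it is compact. We have $\psi(t)=\lambda t$ for small $t$, so lengths in $Y$ are $\lambda$ times lengths in $(\Gamma,\varrho)$. As $\psi(t)\geq t$, the space $Y$ is $\lambda$-quasiconvex. The inclusion $Z\to Y$ is isometric.

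Suppose that the inclusion has a $K$-Lipschitz extension $F\colon X\to Y$. Since $X$ is simply connected, $F$ lifts to a map $\tilde F$ into the universal cover $T$ of $\Gamma$. Identify $Z$ with $\tilde F(Z)$. The covering map then makes $T$ a tree over $Z$. The image under $F$ of a geodesic from $z$ to $z'$ has $\varrho$-length at most $Kd(z,z')/\lambda$, and its lift has the same length. So $T$ has stretch at most $K/\lambda$, a contradiction.
\end{proof}

For Banach targets we average over the bid sets in (B2), in the spirit of the random partitions of Lee and Naor \cite{LN}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:banach}]
Let $f\colon Z\to E$ be $1$-Lipschitz, and take $u$ from Lemma~\ref{lem:ultra}. As $u\leq d$, the map $Z\to W$ has a $1$-Lipschitz extension to $X$. It suffices to find a $2ec$-Lipschitz map $g\colon W\to E$ with $g(z,0)=f(z)$.

Well-order $Z$, and let $p_b(z)$ be the least point of the closed $u$-ball of radius $b$ around $z$. Each value of $b\mapsto p_b(z)$ is taken on an interval, possibly degenerate. The left endpoints of these intervals contain no infinite increasing sequence, so there are only countably many values. For $t>0$ we may thus define
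\[
g(z,t)\coloneqq\int_t^{et}f(p_b(z))\,\frac{db}b.
\]
Then $\|g(z,t)-f(z)\|\leq(e-1)ct$, and for $0<t<t'$,
\[
\|g(z,t')-g(z,t)\|=\Bigl\|\int_t^{t'}\bigl(f(p_{eb}(z))-f(p_b(z))\bigr)\frac{db}b\Bigr\|\leq ec\,(t'-t).
\]
Moreover, $g(z,t)=g(z',t)$ if $u(z,z')\leq t$. With $t''=\max\{t,t',u(z,z')\}$, it follows that
\[
\|g(z,t)-g(z',t')\|\leq ec\,(2t''-t-t')=2ec\;d_W\bigl((z,t),(z',t')\bigr).
\]
Hence $g$ extends to $W$ with Lipschitz constant at most $2ec$.
\end{proof}

For the lower bound we borrow two ideas from Naor and Rabani \cite{NR}: adding a constant to the nonzero distances of a graph, and mapping into a Wasserstein space. We apply them at many scales simultaneously.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:banach}]
Let $0<C<2ec$. Choose $q>1$ close to $1$ and then $n$ large, so that
\begin{equation}\label{eq:choice}
\kappa\coloneqq\frac{C}{2ec}\cdot\frac{q-1+1/n}{\log q}<1.
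\end{equation}
Put $s_0=0$ and $s_j=q^j$ for $1\leq j\leq n$. Choose $\eps>0$ with $2\eps(1+2Cs_n)<1-\kappa$, and integers $M\geq c/\eps$ and $m\geq M/\eps$.

\emph{The spaces.} Let $Z$ be the set of $n\times m$ matrices with entries in $\{0,1\}$, and define $\rho_k$ and $u$ as in Section~\ref{sec:lower}. For integers $r\geq1$, put
\[
\psi(r)=\min\{c,1+\eps r\},\qquad\chi(r)=\min\{1,\eps r/c\},
\]
and let $\psi(0)=\chi(0)=0$. Both functions are nondecreasing and subadditive, and $c\chi\leq\psi$. The metric
\[
d(x,y)\coloneqq\sum_{j=1}^n(s_j-s_{j-1})\,\psi(\rho_j(x,y))
\]
satisfies $u\leq d\leq cu$, so $Z$ has Nagata dimension zero with constant $c$.

Let $X=Z\times\{0,\dots,n\}$ carry the shortest-path metric of the graph with the following edges:
\begin{itemize}
\item $(x,0)$ and $(y,0)$ are joined with length $d(x,y)$;
\item $(x,k-1)$ and $(x,k)$ are joined with length $(s_k-s_{k-1})/2$;
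\item $(x,k)$ and $(y,k)$ are joined with length $\eps s_n$, if $x$ and $y$ differ in exactly one entry and this entry lies in one of the rows $1,\dots,k$.
\end{itemize}
Consider a path from $(x,0)$ to $(y,0)$ with no edge of the first kind and with maximal height $k$. It changes only the rows $1,\dots,k$, and its length is at least $s_k+\eps s_n\rho_1(x,y)\geq d(x,y)$. So $Z=Z\times\{0\}$ is isometrically contained in $X$.

Let $E$ be the space of signed measures on $Z$ of total mass zero, with the norm $\|\mu\|=\sup\{\langle g,\mu\rangle:\Lip(g)\leq1\}$. Since $\sep Z\geq1$, the total variation satisfies $|\mu|(Z)\leq2\|\mu\|$. Fix $o\in Z$, and suppose that the isometric embedding $x\mapsto\delta_x-\delta_o$ has a $C$-Lipschitz extension $F\colon X\to E$. The signed measures $\mu_{k,x}\coloneqq F(x,k)+\delta_o$ have total mass one. They satisfy $\mu_{0,x}=\delta_x$ and $|\mu_{k,x}|(Z)\leq1+Cs_n$.

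\emph{The measure $\mu_{k,x}$ has little mass near $x$.} Fix $k\geq1$, and let $x^i$ be $x$ with the entry $(k,i)$ flipped. Put
\[
N_{k,x}=\{v:\rho_k(x,v)<M\},\qquad P_{x,i}=\{v:\rho_k(x,v)\leq M,\ v_{ki}\neq x_{ki}\}.
\]
Each $v$ lies in $P_{x,i}$ for at most $M\leq\eps m$ columns $i$. So the average of $|\mu_{k,x}|(P_{x,i})$ over $i$ is at most $\eps(1+Cs_n)$. Since $N_{k,x}\subset P_{x,i}\cup P_{x^i,i}$ and $\|\mu_{k,x}-\mu_{k,x^i}\|\leq C\eps s_n$, we have
\[
|\mu_{k,x}|(N_{k,x})\leq|\mu_{k,x}|(P_{x,i})+|\mu_{k,x^i}|(P_{x^i,i})+2C\eps s_n.
\]
Averaging over uniformly chosen $x$ and $i$ gives
\begin{equation}\label{eq:mass}
\E_x\,|\mu_{k,x}|(N_{k,x})\leq2\eps(1+2Cs_n)<1-\kappa.
\end{equation}

\emph{Test functions.} Put $g_{k,x}(v)=\sum_{j=k}^n\chi(\rho_j(x,v))$. Given $v,v'\in Z$, let $\chi_j=\chi(\rho_j(v,v'))$ and $\chi_{n+1}=0$, so that $\chi_1\geq\dots\geq\chi_{n+1}$. Using $t\leq q^t/(e\log q)$ and summing by parts, we find
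\begin{align*}
|g_{k,x}(v)-g_{k,x}(v')|&\leq\sum_{j=k}^n\chi_j=\sum_{l=k}^n(\chi_l-\chi_{l+1})(l-k+1)\\
&\leq\frac{q^{1-k}}{e\log q}\sum_{l=1}^n(\chi_l-\chi_{l+1})s_l\leq\frac{q^{1-k}}{ec\log q}\,d(v,v').
\end{align*}
As $\|\mu_{k,x}-\mu_{k-1,x}\|\leq C(s_k-s_{k-1})/2$, this and \eqref{eq:choice} imply
\[
\sum_{k=1}^n\langle g_{k,x},\mu_{k,x}-\mu_{k-1,x}\rangle\leq\frac{C\,(n(q-1)+1)}{2ec\log q}=\kappa n.
\]
On the other hand, $g_{1,x}(x)=0$, and $\chi(\rho_k(x,\cdot))$ takes values in $[0,1]$ and equals $1$ outside $N_{k,x}$. Summing by parts again shows that the left-hand side equals
\[
\sum_{k=1}^n\bigl\langle\chi(\rho_k(x,\cdot)),\mu_{k,x}\bigr\rangle\geq n-\sum_{k=1}^n|\mu_{k,x}|(N_{k,x}).
\]
By \eqref{eq:mass}, the average of this quantity over $x$ is larger than $\kappa n$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} R.~J. Aliaga and R.~Medina, \emph{Nagata dimension, separation modulus and stochastic embeddings into trees}, arXiv:2611.15672 (2026).

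\bibitem{Bartal} Y.~Bartal, \emph{Probabilistic approximation of metric spaces and its algorithmic applications}, Proc. 37th FOCS (1996), 184--193.

\bibitem{Basso} G.~Basso, \emph{Lipschitz extension theorems with explicit constants}, Anal. Geom. Metr. Spaces \textbf{12} (2024); arXiv:2310.13554.

\bibitem{BS} G.~Basso and H.~Sidler, \emph{Approximating spaces of Nagata dimension zero by weighted trees}, arXiv:2104.13674 (2021).

\bibitem{BDD} P.~Bose, J.-L. De~Carufel and S.~Durocher, \emph{Searching on a line: a complete characterization of the optimal solution}, Theoret. Comput. Sci. \textbf{569} (2015), 24--42.

\bibitem{BDHM} N.~Brodskiy, J.~Dydak, J.~Higes and A.~Mitra, \emph{Dimension zero at all scales}, Topology Appl. \textbf{154} (2007), 2729--2740.

\bibitem{CXKR} T.-H.~H. Chan, D.~Xia, G.~Konjevod and A.~Richa, \emph{A tight lower bound for the Steiner point removal problem on trees}, APPROX--RANDOM 2006, Lecture Notes in Comput. Sci. \textbf{4110}, 70--81.

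\bibitem{CKNY} M.~Chrobak, C.~Kenyon, J.~Noga and N.~E. Young, \emph{Incremental medians via online bidding}, Algorithmica \textbf{50} (2008), 455--478; arXiv:cs/0504103.

\bibitem{Dress} A.~W.~M. Dress, \emph{Trees, tight extensions of metric spaces, and the cohomological dimension of certain groups: a note on combinatorial properties of metric spaces}, Adv. Math. \textbf{53} (1984), 321--402.

\bibitem{Gupta} A.~Gupta, \emph{Steiner points in tree metrics don't (really) help}, Proc. 12th SODA (2001), 220--227.

\bibitem{LS} U.~Lang and T.~Schlichenmaier, \emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. (2005), no.~58, 3625--3655.

\bibitem{LN} J.~R. Lee and A.~Naor, \emph{Extending Lipschitz functions via random metric partitions}, Invent. Math. \textbf{160} (2005), 59--95.

\bibitem{NR} A.~Naor and Y.~Rabani, \emph{On Lipschitz extension from finite subsets}, Israel J. Math. \textbf{219} (2017), 115--161.

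\end{thebibliography}

\end{document}
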